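\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poi}{\operatorname{Poi}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\boxedtext}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}#1\end{minipage}}\par\medskip}

\title{The Exact Price of Tolerance in Distribution Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how many samples are needed to decide whether two distributions over $\{1,\dots,n\}$ are $\ve_1$-close or $\ve_2$-far in $\ell_1$ distance. We treat both identity testing, where one of the distributions is known, and equivalence testing, where neither is. The characterization holds for all $0\le\ve_1<\ve_2\le1$, however small the gap $\ve_2-\ve_1$, and gives the optimal dependence on the failure probability.

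Canonne, Jain, Kamath, and Li (COLT 2022) proved upper and lower bounds that differ by a factor of $\log n$. We show that neither is tight in general. The factor that can be saved depends on $\ve_1$ and $\ve_2$, is different for the two problems, and in one regime of identity testing is the cube of a logarithm. All of our upper bounds come from one statistic, an unbiased estimator of a bandlimited approximation of the $\ell_1$ distance.
\end{abstract}

\section{Introduction}

How many samples does it take to check that an unknown distribution $p$ over $[n]$ agrees with a distribution $q$? If agreement means equality, the answer is well understood. Distinguishing $p=q$ from $\|p-q\|_1\ge\ve$ takes $\Theta(\sqrt n/\ve^2)$ samples when $q$ is known~\cite{Pan08,VV17}, and $\Theta(\sqrt n/\ve^2+n^{2/3}/\ve^{4/3})$ when it is not~\cite{CDVV14}. Models are rarely exact, however, and so one would like a \emph{tolerant} tester~\cite{PRR06}, which also accepts when $p$ is merely close to $q$.

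\boxedtext{\emph{Tolerant Identity Testing}: The input is a description of $q$ and independent samples from $p$. With probability at least $1-\delta$, output ``close'' if $\|p-q\|_1\le\ve_1$ and ``far'' if $\|p-q\|_1\ge\ve_2$.}

\boxedtext{\emph{Tolerant Equivalence Testing}: The goal is the same, but $q$ too is available only through samples.}

For constant $0<\ve_1<\ve_2$, Valiant and Valiant~\cite{VV11a,VV11b} showed that the complexity is $\Theta(n/\log n)$. The range between the two extremes was charted by Canonne, Jain, Kamath, and Li~\cite{CJKL22}. For constant $\delta$, they proved that identity testing has sample complexity
\begin{equation}\label{eq:old}
\Omega\left(\frac{\sqrt n}{\ve_2^2}+\frac{n}{\log n}\Big(\frac{\ve_1}{\ve_2^2}+\frac{\ve_1^2}{\ve_2^4}\Big)\right)
\quad\text{and}\quad
O\left(\frac{\sqrt n}{\ve_2^2}+n\Big(\frac{\ve_1}{\ve_2^2}+\frac{\ve_1^2}{\ve_2^4}\Big)\right),
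\end{equation}
and that the same holds for equivalence testing after adding $n^{2/3}/\ve_2^{4/3}$. The upper bound requires $\ve_1/\ve_2$, and the lower bound $\ve_2$, to be below a small constant. They left the remaining logarithmic factor as an open question, and to our knowledge it has stayed open.

\subsection{Results and Techniques}

We close this gap, remove both restrictions, and find the dependence on $\delta$. Fix $\gamma\in(0,1]$, and let
\[
n\ge2,\qquad 0\le\ve_1<\ve_2\le2-\gamma,\qquad 0<\delta\le1/5 .
\]
Implied constants depend only on $\gamma$. The choice $\gamma=1$ covers the whole range considered in~\cite{CJKL22}. Write
\[
\Delta=\ve_2-\ve_1,\qquad r=\frac{\ve_1}{\ve_2},\qquad \rho=\frac r\Delta,\qquad R=\rho+\rho^2,\qquad \ell=\log\frac1\delta,\qquad N=\max\Big\{1,\frac n\ell\Big\}.
\]
On a first reading one may take $\delta$ constant and $\ve_1\le\ve_2/2$, so that $N\asymp n$ and $\rho\asymp\ve_1/\ve_2^2$.

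\begin{theorem}[Identity testing]\label{th:id}
Let $L_2=\log(e+Nr^2)$ and $L_4=\log(e+Nr^4)$. The sample complexity of tolerant identity testing is $\Theta(\ell\cdot F_\id(N))$, where
\[
F_\id(N)=\frac{\sqrt N}{\Delta^2}+\frac{NR}{\Lambda_\id},\qquad
\Lambda_\id=\min\Big\{L_2,\ L_4+\frac{L_4^3}{R}\Big\}.
\]
\end{theorem}

\begin{theorem}[Equivalence testing]\label{th:eq}
The sample complexity of tolerant equivalence testing is $\Theta(\ell\cdot F_\eq(N))$, where
\[
F_\eq(N)=\frac{\sqrt N}{\Delta^2}+\frac{N^{2/3}}{\Delta^{4/3}}+\frac{NR}{\Lambda_\eq},\qquad
\Lambda_\eq=\log\big(e+Nr^4+Nr^2\ve_1\big).
\]
\end{theorem}

When $\ve_1=0$, the terms containing $R$ are read as zero. Both upper bounds are achieved in time polynomial in $n$ and the number of samples. Here are some special cases for constant $\delta$.
\begin{itemize}
\item If $n^{-0.24}\le r\le1/2$, both logarithms are $\Theta(\log n)$, and the lower bound in~\eqref{eq:old} is the truth. If $r\ge1/2$, both problems have complexity $\Theta(n/(\Delta^2\log n))$, for every $\Delta$.
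\item If $\ve_2=1$ and $\ve_1=(\log n)/\sqrt n$, identity testing takes $\Theta(\sqrt n\log n/\log\log n)$ samples. Thus neither bound in~\eqref{eq:old} is tight in general.
\item If $\ve_1=\ve_2^2=e^D/\sqrt n$ with $1\le D\le\frac14\log n$, identity testing takes $\Theta(n/\min\{D^3,\log n\})$ samples, while equivalence testing takes $\Theta(n/D)$. Thus the two problems pay different prices for tolerance.
\item For $\ve_1\le\ve_2/2\le1/2$, identity testing keeps its non-tolerant complexity $O(\sqrt n/\ve_2^2)$ exactly when $\ve_1=O(\min\{\log(e/\ve_2)/\sqrt n,\ \ve_2/n^{1/4}\})$. The range obtained in~\cite{CJKL22} lacks the factor $\log(e/\ve_2)$.
\end{itemize}
Our upper bounds hold with absolute constants for all $\ve_2\le2$. The lower bounds must deteriorate as $\gamma\to0$: for $\ve_1=0$ and $\ve_2=2$, one sample solves identity testing. We do not determine the complexity in this limit of almost disjoint supports.

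\paragraph{Overview of our techniques.}
Let $x$ and $y$ be the expected counts of a symbol under $p$ and $q$. We factor $|x-y|=|\sqrt x-\sqrt y|\cdot|\sqrt x+\sqrt y|$ and replace each absolute value by its truncation to frequencies at most $\omega$. The product is an entire function of $(x,y)$, so it has an unbiased estimator. It never exceeds $|x-y|$, which gives tolerance, and near the diagonal it is quadratic with a curvature that grows with $\omega$, which gives power. Raising $\omega$ divides the cost of tolerance by $\omega^2$, but it inflates the variance by a factor of roughly
\[
\exp\Big(O\big(\min\{\omega^2,\ (\omega^4(x+y))^{1/3}\}\big)\Big).
\]
The quantities $\Lambda_\id$ and $\Lambda_\eq$ are the largest affordable values of $\omega^2$, and the exponent $1/3$ is the source of the cube in Theorem~\ref{th:id}.

The lower bounds use moment matching. We perturb most symbols by a relative amount of order $\ve_2$, and cancel the low moments of this perturbation with a correction of size $\ve_1$. The higher moments cannot be cancelled. We hide them behind a population of symbols present under both hypotheses, and measure their effect in $\chi^2$ divergence. Three choices of this population give $L_2$, $L_4$ and $\Lambda_\eq$. A direct product argument then gives the dependence on $\delta$.

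\subsection{Related Work}

The closest work is~\cite{CJKL22}, whose authors suggested that higher moments might be needed to remove the logarithm. We follow their plan for the lower bound, namely moment matching as in~\cite{WY16}, duality, and the inequalities of Markov and Bernstein. Our Lemma~\ref{lem:correction} is a variant of their construction. The sharper bounds come from matching fewer moments, on intervals adapted to the parameters, and from the $\chi^2$ analysis. Hiding a signal behind heavy symbols shared by $p$ and $q$ is an idea from non-tolerant equivalence testing~\cite{BFRSW13,Val11,CDVV14}.

Unbiased estimation of a smooth approximation to a non-smooth functional goes back to~\cite{LNS99,CL11}. Jiao, Han, and Weissman~\cite{JHW18} used it to estimate $\|p-q\|_1$ to within $\Delta$ from $\Theta(n/(\Delta^2\log n))$ samples, when this number is polynomial in $n$. They used the factorization of $|x-y|$ above, with polynomials, for symbols with small counts. Hao and Orlitsky~\cite{HO19} gave estimators for general Lipschitz properties. An additive guarantee does not give the optimal tester when $\ve_1\ll\ve_2$.

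For $\ve_1=0$, the optimal dependence on $\delta$ is due to~\cite{DGPP18,DGKPP21}, and our theorems recover it. Kania, Manole, Wasserman, and Balakrishnan~\cite{KMWB25} study tolerant testing in Gaussian and nonparametric models. Their $\ell_1$ rates are determined up to polylogarithmic factors.

\subsection{Preliminaries}

The sample complexity is the smallest worst-case number of samples drawn from each unknown distribution. For identity testing we take the worst case over $q$. Logarithms are natural. We write $(j)_a=j(j-1)\cdots(j-a+1)$, so that $\E(X)_a=x^a$ for $X\sim\poi(x)$. For a signed measure $\sigma=\sigma_+-\sigma_-$, we write $\|\sigma\|$ for the total mass of $|\sigma|=\sigma_++\sigma_-$. The supremum of $|f|$ on $I$ is $\|f\|_I$.

We use three standard facts. First, the inequalities of Markov and Bernstein~\cite{BE95} say that a real polynomial $Q$ of degree at most $k$ satisfies, on $I=[a,b]$,
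\begin{equation}\label{eq:mb}
|Q'(x)|\le\min\Big\{\frac{2k^2}{b-a},\ \frac{k}{\sqrt{(x-a)(b-x)}}\Big\}\,\|Q\|_I .
\end{equation}
Second, comparison with the Hellinger distance gives $\operatorname{TV}(A_0^{\otimes n},A_1^{\otimes n})^2\le n\chi^2(A_1\|A_0)$. Third, the two error probabilities of any test between $A_0$ and $A_1$ sum to at least $1-\operatorname{TV}(A_0,A_1)\ge\frac12e^{-\operatorname{KL}(A_0\|A_1)}$. For the last two facts see~\cite[Chapter 2]{Tsy09}.

\section{Algorithms for Tolerant Testing}\label{sec:ub}

In this section all constants are absolute, and $F,\Lambda$ denote the quantities of Theorem~\ref{th:id} or~\ref{th:eq}, according to the problem being solved. For a bandwidth $\omega\ge1$, let
\[
\phi(u)=\frac2\pi\int_0^\omega\frac{1-\cos(\xi u)}{\xi^2}\,d\xi,\qquad \Psi(s,t)=\phi(s-t)\,\phi(s+t).
\]
The function $\Psi$ is entire, and it is even in each variable separately. Hence $\Psi(s,t)=G(s^2,t^2)$ for an entire function $G(x,y)=\sum_{a,b\ge0}c_{ab}x^ay^b$. Define
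\[
g(j,k)=\sum_{a\le j,\ b\le k}c_{ab}\,(j)_a(k)_b .
\]
This is a finite sum with explicit coefficients. By absolute convergence, $\E g(X,Y)=G(x,y)$ for independent $X\sim\poi(x)$ and $Y\sim\poi(y)$.

Let $\psi(u)=\min\{u,\sqrt u\}$ and $C_2=10^9$, and let $C_1$ be a large constant.

\boxedtext{\textbf{Algorithm 1: Tolerant testing algorithm.}
\begin{enumerate}
\item Set $m=C_1\ell F(N)$, \ $\lambda=m/(N\ell)$, \ $\omega^2=\max\{1,C_2R/\lambda\}$, \ and $S=\frac1{200}\min\{\ve_2,\ \ve_2^2\psi(\omega^2\lambda)\}$.
\item Set $\tau=m(\ve_1+\Delta/4)$ if $r>10^{-3}$, and $\tau=mS/2$ otherwise.
\item Draw $\poi(m)$ samples from each of $p$ and $q$, and let $X_i,Y_i$ be the counts of symbol $i$.
\item Output ``far'' if $T=\sum_ig(X_i,Y_i)\ge\tau$, and ``close'' otherwise.
\end{enumerate}}

\begin{remark}\label{rem:split}
For identity testing we first apply the splitting operation of Diakonikolas and Kane~\cite{DK16}. Each symbol $i$ is replaced by $1+\lfloor N\ell q_i\rfloor$ copies, and each sample is sent to a uniformly random copy. This preserves $\|p-q\|_1$. Since $n\le N\ell$, the new domain has at most $2N\ell$ symbols, and all of them satisfy $mq_i\le\lambda$. The tester generates the samples from $q$ itself.
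\end{remark}

\begin{theorem}\label{th:ub}
If $C_1$ is large enough, then for all $0\le\ve_1<\ve_2\le2$, Algorithm 1 solves tolerant equivalence testing, and after splitting also tolerant identity testing, with error probability at most $\delta^2$.
\end{theorem}

We abort if either Poisson sample size exceeds $2m$. This adds at most $2e^{-m/3}$ to the error, and $m\ge C_1\ell/4$, so the total error stays below $\delta$. Theorem~\ref{th:ub} therefore gives the upper bounds in Theorems~\ref{th:id} and~\ref{th:eq}.

\subsection{Analysis of Algorithm 1}

The analysis rests on two lemmas, proved in Section~\ref{sec:lemmas}. In both, $x,y\ge0$ and $z=x+y$.

\begin{lemma}[Mean]\label{lem:mean}
We have
\[
\max\left\{|x-y|-\frac{3\sqrt z}\omega,\ \ \frac1{25}\cdot\frac{(x-y)^2}{|x-y|+2\sqrt z/\omega+1/\omega^2}\right\}\le G(x,y)\le|x-y| .
\]
\end{lemma}

\begin{lemma}[Fluctuations]\label{lem:mgf}
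There is a constant $C_0\ge1$ such that, with $B=e^{C_0\omega^2}$, the following holds. For independent $X\sim\poi(x)$, $Y\sim\poi(y)$ and all $|\theta|\le1/B$,
\[
\log\E e^{\theta(g(X,Y)-G(x,y))}\le\theta^2v(z),\qquad
v(z)=\min\Big\{Bz,\ Bz^2,\ C_0\,\omega^4z^2e^{C_0(\omega^4z)^{1/3}}\Big\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:ub}]
Let $x_i=mp_i$, $y_i=mq_i$, $z_i=x_i+y_i$, $\mu=\E T$ and $V=\sum_iv(z_i)$. Note that $V\le2Bm$. By Lemma~\ref{lem:mgf} and the Chernoff bound, a deviation of $T$ from $\mu$ by $t$ in a given direction has probability at most $\exp(-\min\{t^2/(4V),\,t/(2B)\})$. This is at most $\delta^2$ if
\begin{equation}\label{eq:need}
t\ge4\ell B\quad\text{and}\quad t^2\ge8\ell V .
\end{equation}
There are at most $2N\ell=2m/\lambda$ symbols, so $\sum_i\sqrt{z_i}\le2m/\sqrt\lambda$. Put $\ve=\|p-q\|_1$. We sum Lemma~\ref{lem:mean} over the symbols, using Cauchy--Schwarz for the second lower bound, and obtain
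\begin{equation}\label{eq:mu}
\ve\ge\frac\mu m\ge\ve-\frac6{\omega\sqrt\lambda},\qquad
\frac\mu m\ge\frac1{25}\cdot\frac{\ve^2}{\ve+4/(\omega\sqrt\lambda)+2/(\omega^2\lambda)}\ge\frac{\min\{\ve,\ve^2\psi(\omega^2\lambda)\}}{175}.
\end{equation}

Let $C_3=10^6$ and $\alpha=C_2/C_1$. We can make $\alpha$ as small as we like. If $\omega=1$, then $B$ is a constant. If $\omega>1$, then $\lambda=C_2R/\omega^2$, and $\lambda\ge C_1R/\Lambda$ gives $\omega^2\le\alpha\Lambda$. Consequently, for small enough $\alpha$,
\begin{equation}\label{eq:star}
\omega>1\ \text{ and }\ \Lambda\le2\log(e+3u)\quad\Longrightarrow\quad u/\omega^2\ge6C_3B,
\end{equation}
because the hypotheses imply $3u\ge e^{\omega^2/(2\alpha)}-e$.

\paragraph{The case $r>10^{-3}$.}
Since $\omega^2\lambda\ge C_2r^2/\Delta^2$, the first part of~\eqref{eq:mu} gives $\ve-\Delta/2\le\mu/m\le\ve$. An error therefore requires a deviation of $t=m\Delta/4$. Condition~\eqref{eq:need} holds as soon as $N\lambda\Delta^2=m\Delta^2/\ell\ge256B$. If $\omega=1$, this follows from $N\lambda\Delta^2\ge C_1$. If $\omega>1$, then $N\lambda\Delta^2\ge Nr^2/\omega^2$, and we apply~\eqref{eq:star} with $u=Nr^2$.

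\paragraph{The case $r\le10^{-3}$.}
We have $\psi(\omega^2\lambda)\ge\sqrt{C_2}\,\rho$ and $\rho\ge\ve_1/\ve_2^2$, so $S\ge4\ve_1$. By~\eqref{eq:mu}, close pairs have $\mu\le mS/4$ and far pairs have $\mu\ge mS$. In both cases an error requires a deviation of $t=\max\{\mu,mS\}/4$. If $V\le V_0+900B\mu$, then~\eqref{eq:need} follows from
\begin{equation}\label{eq:need2}
mS\ge C_3\ell B\quad\text{and}\quad(mS)^2\ge C_3\ell V_0 .
\end{equation}

\emph{Equivalence testing.} Take $V_0=2Bm$. Since $S\le1$, it suffices to show $N\lambda S^2\ge2C_3B$. If $\omega=1$, the first two terms of $F_\eq$ give
\[
200^2N\lambda S^2=\min\{N\lambda\ve_2^2,\ N\lambda^2\ve_2^4,\ N\lambda^3\ve_2^4\}\ge C_1,
\]
which is enough. If $\omega>1$, then $N\lambda S^2\ge NR\ve_1^2/\omega^2\ge(Nr^2\ve_1+Nr^4)/\omega^2$, and~\eqref{eq:star} applies.

\emph{Identity testing.} Now $y_i\le\lambda$ for all $i$. If $x_i>2\lambda$, then $|x_i-y_i|\ge z_i/3$, so Lemma~\ref{lem:mean} gives $G(x_i,y_i)\ge\min\{z_i,z_i^2\}/900$, and hence $v(z_i)\le900B\,G(x_i,y_i)$. All other symbols have $z_i\le3\lambda$. We may thus take $V_0=2N\ell\,v(3\lambda)$, and~\eqref{eq:need2} becomes
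\[
\text{(i)}\ \ N\lambda S\ge C_3B,\qquad\qquad\text{(ii)}\ \ N\lambda^2S^2\ge2C_3\,v(3\lambda).
\]
Suppose $\omega=1$. From $\lambda\ge C_1/(\sqrt N\ve_2^2)$ we get $N\lambda S\ge C_1/800$ and $200^2N\lambda^2S^2\ge C_1\psi(\lambda)^2$. As $v(3\lambda)\le9B\psi(\lambda)^2$, both conditions hold.

Suppose $\omega>1$. Then $N\lambda S\ge N\rho\ve_1/\omega^2\ge Nr^2/\omega^2$, so (i) follows from~\eqref{eq:star} and $\Lambda\le L_2$. For (ii) there are two cases.
\begin{itemize}
\item If $R\ge L_4^2$, then $\Lambda\le2L_4$. By~\eqref{eq:star}, $N\lambda S^2\ge N\rho^2\ve_1^2/\omega^2\ge Nr^4/\omega^2\ge6C_3B$. Now use $v(3\lambda)\le3B\lambda$.
\item If $R<L_4^2$, then $\omega^2\le2\alpha L_4^3/R$, so $\omega^4\lambda=C_2R\omega^2\le2C_2\alpha L_4^3$. For small $\alpha$ this gives $v(3\lambda)\le9C_0\omega^4\lambda^2e^{L_4/2}$. It remains to show that
\[
N\ve_1^2/\omega^4\ge18C_0C_3\,e^{L_4/2}.
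\]
When $L_4\ge2$, the left side is at least $N\ve_1^2R^2/(4\alpha^2L_4^6)\ge(e^{L_4}-e)/(4\alpha^2L_4^6)$. When $L_4<2$, we have $\rho<2$, and $\lambda\ge C_1/(\sqrt N\Delta^2)$ gives $\omega^2\le\alpha R\sqrt N\Delta^2\le3\alpha\sqrt N\ve_1$. The left side is then at least $1/(9\alpha^2)$. Either bound suffices for small $\alpha$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Lemmas~\ref{lem:mean} and~\ref{lem:mgf}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Let $u$ be real. With $\omega=\infty$, the integral defining $\phi(u)$ equals $|u|$. Hence $0\le|u|-\phi(u)\le4/(\pi\omega)$. Restricting the integral to $\xi\le\min\{\omega,1/|u|\}$, where $1-\cos(\xi u)\ge\xi^2u^2/3$, gives
\[
\phi(u)\ge\frac2{3\pi}\min\{\omega u^2,|u|\}\ge\frac15\cdot\frac{u^2}{|u|+1/\omega}.
\]
Apply these bounds at $u_1=|\sqrt x-\sqrt y|$ and $u_2=\sqrt x+\sqrt y$, and multiply. The lemma follows because $u_1u_2=|x-y|$ and $u_1+u_2\le2\sqrt z$.
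\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mgf}]
We prove two pointwise bounds on $g$ and derive a bound on the moment generating function from each.

\paragraph{Small counts.}
We have $\phi(u)=\frac2\pi\sum_{a\ge1}\frac{(-1)^{a-1}\omega^{2a-1}u^{2a}}{(2a-1)(2a)!}$. Thus $c_{ab}=0$ for $a+b\le1$, and for $d\ge2$,
\[
\sum_{a+b=d}|c_{ab}|\le\omega^{2d-2}4^d\sum_{a+b=d}\frac1{(2a)!(2b)!}\le\frac{\omega^{2d-2}16^d}{(2d)!}\le\frac{(16\omega^2)^d}{\omega^2\,d!^2}.
\]
Since $(j)_a(k)_b\le(j+k)_{a+b}$, it follows that
\begin{equation}\label{eq:small}
|g(j,k)|\le\frac1{\omega^2}\sum_{d\ge2}\binom{j+k}d\frac{(16\omega^2)^d}{d!}.
\end{equation}

\paragraph{Arbitrary counts.}
We claim that, for some $A=e^{C\omega^2}\ge1$,
\begin{equation}\label{eq:large}
\big|g(j,k)-|j-k|\big|\le A\sqrt{j+k}.
\end{equation}
On the real line, $|\phi'(u)|=\frac2\pi|\int_0^{\omega u}\frac{\sin\xi}\xi d\xi|\le2$. For complex $u$, $|\phi''(u)|=\frac2\pi|\int_0^\omega\cos(\xi u)d\xi|\le\omega e^{\omega|\operatorname{Im}u|}$. Integrating, first vertically and then radially, we get
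\begin{equation}\label{eq:phi}
|\phi'(u)|\le2e^{\omega|\operatorname{Im}u|},\qquad|\phi(u)|\le2|u|e^{\omega|\operatorname{Im}u|}.
\end{equation}

The exponential generating function of $g$ is $e^{x+y}G(x,y)$. By Cauchy's formula, $g(j,k)=\iint G\,d\Gamma_j\,d\Gamma_k$. Here $\Gamma_0$ is the point mass at $0$, and for $j\ge1$, $\Gamma_j$ is the complex measure $\frac{j!}{2\pi\mathrm i}e^\zeta\zeta^{-j-1}d\zeta$ on the circle $|\zeta|=j$. Each $\Gamma_j$ has integral $1$. Write $\zeta=s^2$ with $s=\sqrt j\,e^{\mathrm i\vartheta/2}$ and $|\vartheta|\le\pi$, and put $u=\sqrt j\,\vartheta$. Then $|s-\sqrt j|\le|u|/2$, and by Stirling's formula $d|\Gamma_j|\le C\sqrt j\,e^{-j(1-\cos\vartheta)}d\vartheta\le Ce^{-2u^2/\pi^2}du$. Therefore
\begin{equation}\label{eq:gauss}
\int e^{3\omega|s-\sqrt j|}\,d|\Gamma_j|\le e^{C\omega^2}.
\end{equation}
Parametrize the second circle by $t$ in the same way, and let $D=|s-\sqrt j|+|t-\sqrt k|$. By~\eqref{eq:phi}, both partial derivatives of $\Psi$ are at most $8(\sqrt j+\sqrt k)e^{2\omega D}$ in modulus on the segment from $(\sqrt j,\sqrt k)$ to $(s,t)$. Hence
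\[
|\Psi(s,t)-G(j,k)|\le8(\sqrt j+\sqrt k)De^{2\omega D}\le8(\sqrt j+\sqrt k)e^{3\omega D}.
\]
Integrating with~\eqref{eq:gauss} gives $|g(j,k)-G(j,k)|\le e^{C\omega^2}\sqrt{j+k}$. Together with Lemma~\ref{lem:mean}, this proves~\eqref{eq:large}.

\paragraph{The moment generating function.}
Let $|\theta|\le1/(2A)$, $J=X+Y$, $U=|X-Y|$ and $Z=g(X,Y)-U$. Primes denote independent copies. By symmetrization and~\eqref{eq:large},
\begin{align*}
\E e^{2\theta(U-\E U)}&\le\E\cosh\big(2\theta(X-Y-X'+Y')\big)=e^{2z(\cosh2\theta-1)}\le e^{5\theta^2z},\\
\E e^{2\theta(Z-\E Z)}&\le\E\cosh\big(2\theta(Z-Z')\big)\le\E e^{4\theta^2A^2(J+J')}\le e^{16\theta^2A^2z}.
\end{align*}
Cauchy--Schwarz now gives
\begin{equation}\label{eq:m1}
\log\E e^{\theta(g-G)}\le11A^2\theta^2z .
\end{equation}

Next, \eqref{eq:large} implies $|\theta g|\le J$. From $e^u\le1+u+u^2e^{|u|}$ we get $\log\E e^{\theta(g-G)}\le\theta^2\E[g^2e^J]$. By~\eqref{eq:small} and Cauchy--Schwarz, $g^2\le\omega^{-4}2^J\sum_{d\ge2}\binom Jd(16\omega^2)^{2d}/d!^2$. Also $\E[(2e)^J\binom Jd]=e^{(2e-1)z}(2ez)^d/d!$. Using $\sum_{d\ge2}u^d/d!^3\le u^2e^{3u^{1/3}}$, we conclude that
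\begin{equation}\label{eq:m2}
\log\E e^{\theta(g-G)}\le\frac{\theta^2e^{5z}}{\omega^4}\sum_{d\ge2}\frac{(C\omega^4z)^d}{d!^3}\le C\theta^2\omega^4z^2e^{5z+C(\omega^4z)^{1/3}}.
\end{equation}

Take $C_0$ large. The bound $Bz$ is~\eqref{eq:m1}. The bound $Bz^2$ follows from~\eqref{eq:m2} if $z\le1$, and from~\eqref{eq:m1} otherwise. The third bound follows from~\eqref{eq:m2} if $z\le\omega^2$, since then $z\le(\omega^4z)^{1/3}$. It follows from~\eqref{eq:m1} if $z>\omega^2$, since then $\omega^2\le(\omega^4z)^{1/3}$.
\end{proof}

\section{Lower Bounds for Tolerant Testing}\label{sec:lb}

From now on, constants may depend on $\gamma$. Call $(n,\ve_1,\ve_2)$ \emph{$m$-hard} if there are two priors on pairs $(p,q)$ over $[n]$ with the following properties. The first is supported on pairs with $\|p-q\|_1\le\ve_1$, and the second on pairs with $\|p-q\|_1\ge\ve_2$. The two induced laws of $\lfloor m\rfloor$ samples from each of $p$ and $q$ are at total variation distance at most $1/2$. For identity testing we also require $q$ to be one fixed distribution under both priors. Thus hardness for identity testing implies hardness for equivalence testing.

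\begin{theorem}\label{th:lb}
There are $c,n_0>0$ such that, for $n\ge n_0$, the triple $(n,\ve_1,\ve_2)$ is $cF_\id(n)$-hard for identity testing and $cF_\eq(n)$-hard for equivalence testing.
\end{theorem}

Appendix~\ref{app:delta} deduces the lower bounds of Theorems~\ref{th:id} and~\ref{th:eq}, for all $n$ and $\delta$, from this statement. Until then, $L_2$, $L_4$ and $\Lambda_\eq$ are evaluated at $N=n$.

\subsection{The moment matching technique}

Let $W$ equal $-1/(2-\gamma)$ with probability $1-\gamma/8$, and $(8/\gamma-1)/(2-\gamma)$ otherwise. Then
\[
\E W=0,\qquad\E|W|\ge1+\gamma/4,\qquad|W|\le8/\gamma,\qquad1+\ve_2W\ge0 .
\]
Given $\lambda>0$, put $h=\ve_2\lambda$, and let $\pi$ be the law of $\lambda+hW$. This will be the expected count of a typical symbol in the far case. Given also a compactly supported finite signed measure $\sigma$ on $[0,\infty)$, which serves as the correction, define
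\[
\Sigma(f)=\int\big(f(x)-f(\lambda)\big)\,d(\pi-\sigma)(x),\qquad
\chi(\xi)=\sum_{j\ge1}\frac{\Sigma\big((x-\xi)^j\big)^2}{j!\,\xi^j}.
\]
The first lemma turns a small value of $\chi(\xi)$ into hardness. In it, a fraction $w$ of the symbols is given expected count $\xi$ to hide the unmatched moments. The proof is in Appendix~\ref{app:priors}.

\begin{lemma}\label{lem:priors}
There are constants $\eta,m_0>0$ with the following property. Suppose that $n\ge m_0$, $n\lambda\ge m_0$, $\xi\ge\lambda$, $0<w\le\eta$, and
\begin{equation}\label{eq:sigma}
\|\sigma\|\le\eta,\qquad\int|x-\lambda|\,d|\sigma|\le\eta\ve_1\lambda .
\end{equation}
\begin{enumerate}
\item[(I)] If $w(\xi-\lambda)\le\eta\ve_1\lambda$ and $n\chi(\xi)/w\le\eta$, then $(n,\ve_1,\ve_2)$ is $(n\lambda/4)$-hard for identity testing, with $q$ uniform.
\item[(II)] If $w\xi\le\eta\lambda$ and $ne^\xi\chi(\xi)/w\le\eta$, then it is $(n\lambda/4)$-hard for equivalence testing.
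\end{enumerate}
\end{lemma}

The second lemma, proved in Section~\ref{sec:correction}, supplies the correction.

\begin{lemma}\label{lem:correction}
Let $k\ge1$ be an integer, let $M>0$, and put
\[
K=2\min\Big\{\frac{k^2}M,\ \frac k{\sqrt{M\min\{\lambda,M\}}}\Big\}.
\]
Let $\kappa$ be small enough in terms of $\gamma$ and $\eta$, and suppose that $K\lambda\le\kappa\ve_1/\ve_2^2$. Suppose also that $\xi\in\{\lambda,M\}$, $\xi\ge\lambda$, and $M^2/\xi\le k/100$. Then there is a $\sigma$ satisfying~\eqref{eq:sigma} for which
\[
\chi(\xi)\le C\kappa^2e^{-2k}\min\big\{r^4,\ (\ve_1\lambda/M)^2\big\},
\]
where $C$ depends only on $\gamma$.
\end{lemma}

\subsection{Proof of Theorem~\ref{th:lb}}

We fix $\eta$ as in Lemma~\ref{lem:priors}. We then choose $\kappa$ small, then $c$ small, and finally $n_0$ large. Constants denoted by $C$ depend on $\gamma$ but not on $\kappa$ or $c$.

\paragraph{Wide gaps.}
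Assume $\Delta\ge\gamma\ve_2/16$, so that $\rho\le C\ve_1/\ve_2^2$. Consider the terms
\[
T_1=\frac{\sqrt n}{\ve_2^2},\quad T_2=\frac{n^{2/3}}{\ve_2^{4/3}},\quad T_3=n\min\Big\{\frac R{L_4},\frac{R^2}{L_4^3}\Big\},\quad T_4=\frac{nR}{L_2},\quad T_5=\frac{nR}{\Lambda_\eq}.
\]
Then $F_\id(n)\le C\max\{T_1,T_3,T_4\}$ and $F_\eq(n)\le C\max\{T_1,T_2,T_3,T_5\}$. If $R>L_2^2$, then $T_3=nR/L_4\ge T_4$, and we discard $T_4$. Likewise we discard $T_5$ if $R>\Lambda_\eq^2$. It suffices to treat the largest remaining term. That term is at least $T_1\ge\sqrt n/4$, so the condition $n\lambda\ge m_0$ holds in each case below.
\begin{itemize}
\item \emph{The term $T_1$.} Take $\sigma=0$, $\xi=\lambda=cT_1/n$ and $w=\eta$. The first moment vanishes, so $\chi(\xi)\le\sum_{j\ge2}(C\ve_2^2\lambda)^j/j!\le Cc^2/n$. Apply (I).

\item \emph{The term $T_2$.} Since $T_2\ge T_1$, we have $n\ve_2^4\ge1$, so $\lambda=cT_2/n$ is at most $c$. Take $\sigma=0$, $\xi=1$ and $w=\eta\lambda$. The measure $\pi$ has mean $\lambda$ and lives on $[0,1]$, so Taylor's theorem gives $|\Sigma((x-1)^j)|\le Cj^2h^2$. Hence $n\chi(1)/w\le Cn\ve_2^4\lambda^3/\eta=Cc^3/\eta$. Apply (II).

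\item \emph{The term $T_3$.} Take $k=\lceil L_4\rceil$, $\xi=\lambda=c\min\{R/k,R^2/k^3\}$, $M=\sqrt{k\lambda}/10$ and $w=\eta$. Then
\[
K\lambda\le20\min\Big\{(k^3\lambda)^{1/2},\ \max\big\{(k^3\lambda)^{1/4},(k\lambda)^{1/2}\big\}\Big\}\le40c^{1/4}\rho .
\]
For the last step, use the first entry of the minimum when $\rho\le1$ and the second when $\rho>1$. Lemma~\ref{lem:correction} gives $n\chi(\xi)\le C\kappa^2nr^4e^{-2k}\le C\kappa^2$. Apply (I).

\item \emph{The terms $T_4$ and $T_5$.} Take $k=\lceil L_2\rceil$ or $k=\lceil\Lambda_\eq\rceil$, respectively, and let $\lambda=cR/k$ and $\xi=M=k/100$. Since $R\le k^2$, we have $\lambda\le ck\le M$. Also $\rho\le k$, so $\lambda\le2c\rho\le\ve_1/\ve_2^2$. Moreover,
\[
K\lambda=\min\{200cR,\ 20\sqrt{cR}\}\le400\sqrt c\,\rho .
\]
Lemma~\ref{lem:correction} gives $\chi(\xi)\le C\kappa^2e^{-2k}(\ve_1\lambda/M)^2$. For $T_4$, take $w=\eta\ve_1\lambda/(2M)$. Then
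\[
n\chi(\xi)/w\le C\kappa^2n\ve_1\lambda e^{-2k}/\eta\le C\kappa^2nr^2e^{-2k}/\eta\le C\kappa^2/\eta,
\]
and (I) applies. For $T_5$, take $w=\eta\lambda/M$. Then
\[
ne^\xi\chi(\xi)/w\le C\kappa^2n\ve_1^2\lambda e^{-k}/\eta\le C\kappa^2nr^2\ve_1e^{-k}/\eta\le C\kappa^2/\eta,
\]
and (II) applies.
\end{itemize}

\paragraph{Narrow gaps.}
Assume $\Delta<\gamma\ve_2/16$. Then $r\ge15/16$, and both $F_\id(n)$ and $F_\eq(n)$ are $O(n/(\Delta^2\log n))$. Let $a=\gamma/4$, so that $2\Delta/a\le1$. By the previous case, $(n-2,\Delta/a,2\Delta/a)$ is $\Omega(n/(\Delta^2\log n))$-hard for identity testing.

Put $d=(\ve_1-\Delta)/(1-a)$, which lies in $[0,2]$. Scale each pair $(p,q)$ of that instance by $a$. On two new symbols, give $p$ the masses $(1-a)(1-d/2,\,d/2)$ and give $q$ the masses $(1-a)(1,0)$. The new distance is $a\|p-q\|_1+\ve_1-\Delta$, which is at most $\ve_1$ for close pairs and at least $\ve_2$ for far pairs. Samples from the new pair can be simulated from equally many samples of the old one, so hardness is preserved.\qed

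\subsection{Proof of Lemma~\ref{lem:correction}}\label{sec:correction}

The hypothesis on $K$ gives
\begin{equation}\label{eq:hK}
hK\le\kappa r\le\kappa,\qquad h^2K\le\kappa\ve_1\lambda .
\end{equation}
Note also that $K\ge2/M$. Let $a=\min\{\lambda,M\}$, and define
\[
I=[\lambda-a,\lambda+M],\qquad I_0=\Big\{x\in I:|x-\lambda|\le\frac1{4K}\Big\},\qquad I_1=\Big\{x\in I:|x-\lambda|\ge\frac1{4K}\Big\}.
\]
For small $\kappa$, the measure $\pi$ is supported on $I_0$.

Let $Q$ be a polynomial of degree at most $k$. We claim that $\|Q'\|_{I_0}\le K\|Q\|_I$. If $K=2k^2/M$, this is the first bound in~\eqref{eq:mb}. Otherwise $K=2k/\sqrt{aM}$ and $M\le k^2a$. Then $1/(4K)\le a/8$, and the second bound in~\eqref{eq:mb} proves the claim.

Every point of $I_0$ is within $1/(2K)$ of $\lambda+1/(4K)$, which lies in $I_0\cap I_1$. Therefore $\|Q\|_I\le\|Q\|_{I_1}+\frac12\|Q\|_I$, that is, $\|Q\|_I\le2\|Q\|_{I_1}$. Since $\pi$ has mean $\lambda$,
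\[
\Big|\int(x-\lambda)Q(x)\,d\pi\Big|=\Big|\int(x-\lambda)\big(Q(x)-Q(\lambda)\big)\,d\pi\Big|\le Ch^2K\|Q\|_{I_1}.
\]
By the Hahn--Banach and Riesz representation theorems, there is a signed measure $\nu$ on $I_1$ with $\|\nu\|\le Ch^2K$ such that $\int(x-\lambda)Q\,d\pi=\int Q\,d\nu$ for all these $Q$. Set $d\sigma=d\nu/(x-\lambda)$. Then
\[
\int|x-\lambda|\,d|\sigma|\le Ch^2K,\qquad\|\sigma\|\le4K\|\nu\|\le Ch^2K^2,
\]
and~\eqref{eq:sigma} follows from~\eqref{eq:hK}.

If $f$ is a polynomial of degree at most $k$, writing $f(x)-f(\lambda)=(x-\lambda)Q(x)$ shows that $\Sigma(f)=0$. Now let $f(x)=(x-\xi)^j$ with $j>k$. For either choice of $\xi$ we have $|x-\xi|\le M$ on $I$, so
\[
|\Sigma(f)|\le Ch^2\|f''\|_I+Ch^2K\|f'\|_I\le Cj^2h^2KM^{j-1}.
\]
Also $(M^2/\xi)^j/j!\le(e/100)^j\le e^{-3j}$ for $j>k$. Hence
\[
\chi(\xi)\le C\Big(\frac{h^2K}M\Big)^2\sum_{j>k}j^4e^{-3j}\le C\Big(\frac{h^2K}M\Big)^2e^{-2k}.
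\]
Finally, \eqref{eq:hK} gives both $h^2K/M\le\kappa\ve_1\lambda/M$ and $h^2K/M\le(hK)^2\le\kappa r^2$.\qed

\begin{thebibliography}{DGKPP21}
\bibitem[BE95]{BE95} P.~Borwein and T.~Erd\'elyi. \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.
\bibitem[BFRSW13]{BFRSW13} T.~Batu, L.~Fortnow, R.~Rubinfeld, W.~D. Smith, and P.~White. Testing closeness of discrete distributions. \emph{J. ACM}, 60(1), 2013.
\bibitem[CDVV14]{CDVV14} S.-O. Chan, I.~Diakonikolas, G.~Valiant, and P.~Valiant. Optimal algorithms for testing closeness of discrete distributions. In \emph{SODA}, 2014.
\bibitem[CJKL22]{CJKL22} C.~L. Canonne, A.~Jain, G.~Kamath, and J.~Li. The price of tolerance in distribution testing. In \emph{COLT}, PMLR 178:573--624, 2022. arXiv:2106.13414.
\bibitem[CL11]{CL11} T.~T. Cai and M.~G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.}, 39(2), 2011.
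\bibitem[DGKPP21]{DGKPP21} I.~Diakonikolas, T.~Gouleakis, D.~M. Kane, J.~Peebles, and E.~Price. Optimal testing of discrete distributions with high probability. In \emph{STOC}, 2021.
\bibitem[DGPP18]{DGPP18} I.~Diakonikolas, T.~Gouleakis, J.~Peebles, and E.~Price. Sample-optimal identity testing with high probability. In \emph{ICALP}, 2018.
\bibitem[DK16]{DK16} I.~Diakonikolas and D.~M. Kane. A new approach for testing properties of discrete distributions. In \emph{FOCS}, 2016.
\bibitem[HO19]{HO19} Y.~Hao and A.~Orlitsky. Unified sample-optimal property estimation in near-linear time. In \emph{NeurIPS}, 2019. arXiv:1911.03105.
\bibitem[JHW18]{JHW18} J.~Jiao, Y.~Han, and T.~Weissman. Minimax estimation of the $L_1$ distance. \emph{IEEE Trans. Inform. Theory}, 64(10), 2018.
\bibitem[KMWB25]{KMWB25} L.~Kania, T.~Manole, L.~Wasserman, and S.~Balakrishnan. Testing imprecise hypotheses. arXiv:2510.20717, 2025.
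\bibitem[LNS99]{LNS99} O.~Lepski, A.~Nemirovski, and V.~Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields}, 113, 1999.
\bibitem[Pan08]{Pan08} L.~Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Trans. Inform. Theory}, 54(10), 2008.
\bibitem[PRR06]{PRR06} M.~Parnas, D.~Ron, and R.~Rubinfeld. Tolerant property testing and distance approximation. \emph{J. Comput. System Sci.}, 72(6), 2006.
\bibitem[Tsy09]{Tsy09} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem[Val11]{Val11} P.~Valiant. Testing symmetric properties of distributions. \emph{SIAM J. Comput.}, 40(6), 2011.
\bibitem[VV11a]{VV11a} G.~Valiant and P.~Valiant. Estimating the unseen: An $n/\log n$-sample estimator for entropy and support size, shown optimal via new CLTs. In \emph{STOC}, 2011.
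\bibitem[VV11b]{VV11b} G.~Valiant and P.~Valiant. The power of linear estimators. In \emph{FOCS}, 2011.
\bibitem[VV17]{VV17} G.~Valiant and P.~Valiant. An automatic inequality prover and instance optimal identity testing. \emph{SIAM J. Comput.}, 46(1), 2017.
\bibitem[WY16]{WY16} Y.~Wu and P.~Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Trans. Inform. Theory}, 62(6), 2016.
\end{thebibliography}

\appendix
\section{Missing proofs from Section~\ref{sec:lb}}

\subsection{Proof of Lemma~\ref{lem:priors}}\label{app:priors}

Let $\beta=\gamma/40$ and $\eta=\beta/400$. Let $\xi'=\lambda$ in case (I) and $\xi'=\xi$ in case (II). We define two probability measures on pairs $(x,y)$, writing $\boldsymbol\delta$ for a point mass:
\begin{align*}
\nu_0&=(1-2\beta)\,\sigma_+\otimes\boldsymbol\delta_\lambda+w\,\boldsymbol\delta_{(\xi,\xi')}+w_0\,\boldsymbol\delta_{(\lambda,\lambda)},\\
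\nu_1&=(1-2\beta)\,(\pi+\sigma_-)\otimes\boldsymbol\delta_\lambda+w\,\boldsymbol\delta_{(\xi,\xi')}+w_1\,\boldsymbol\delta_{(\lambda,\lambda)}.
\end{align*}
The weights $w_0,w_1$ make the total masses $1$. They are nonnegative because $\|\sigma\|+w\le2\beta$. Under hypothesis $b\in\{0,1\}$, draw $(x_i,y_i)\sim\nu_b$ independently for $i\in[n]$, and then draw independent counts $X_i\sim\poi(x_i)$ and $Y_i\sim\poi(y_i)$.

\paragraph{The counts are indistinguishable.}
Let $P_x$ be the mass function of $\poi(x)$, and let $A_b$ be the law of $(X_i,Y_i)$. Then
\[
A_1(j,k)-A_0(j,k)=(1-2\beta)\,\Sigma\big(x\mapsto P_x(j)\big)P_\lambda(k),\qquad A_0(j,k)\ge wP_\xi(j)P_{\xi'}(k).
\]
We use the standard identity $\sum_jP_x(j)P_{x'}(j)/P_\xi(j)=e^{(x-\xi)(x'-\xi)/\xi}$. Applying $\Sigma$ in both $x$ and $x'$, and expanding the exponential, gives $\sum_j\Sigma(x\mapsto P_x(j))^2/P_\xi(j)=\chi(\xi)$. Hence
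\[
\chi^2(A_1\|A_0)\le\frac{\chi(\xi)}w\,e^{(\xi'-\lambda)^2/\xi'}\le\frac\eta n .
\]
The two laws of the full count vector are thus within $\sqrt\eta$ in total variation.

\paragraph{The promise holds.}
Put $\tilde p_i=x_i/(n\lambda)$ and $\tilde q_i=y_i/(n\lambda)$, and let $p,q$ be the normalizations of these vectors. In case (I), $q$ is uniform. Let $H$ be the set of indices drawn from the component $\pi$, which is empty when $b=0$. For $i\in H$, write $x_i=\lambda+hW_i$. The hypotheses give
\[
\E\sum_{i\notin H}|\tilde p_i-\tilde q_i|\le2\eta\ve_1,\qquad\E\big|\|\tilde q\|_1-1\big|\le\eta .
\]
By Markov's and Chebyshev's inequalities, for $n\ge m_0$ the following event has probability at least $0.97$:
\[
\sum_{i\notin H}|\tilde p_i-\tilde q_i|\le\frac{\beta\ve_1}2,\qquad\big|\|\tilde q\|_1-1\big|\le\beta,
\]
and, if $b=1$,
\[
\Big|\frac1n\sum_{i\in H}W_i\Big|\le\frac\beta2,\qquad\frac1n\sum_{i\in H}|W_i|\ge(1-2\beta)(1+10\beta)-\beta .
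\]
On this event, $|\|\tilde p\|_1-\|\tilde q\|_1|\le\beta\ve_2$, and both norms exceed $1/2$. By the triangle inequality, $\|\tilde q\|_1\|p-q\|_1$ differs from $\|\tilde p-\tilde q\|_1$ by at most $|\|\tilde p\|_1-\|\tilde q\|_1|$. For $b=0$ we get $\|p-q\|_1\le\beta\ve_1/(1-\beta)\le\ve_1$. For $b=1$ we get
\[
\|p-q\|_1\ge\ve_2\cdot\frac{(1-2\beta)(1+10\beta)-2\beta}{1+\beta}\ge\ve_2 .
\]
Our two priors are the laws of $(p,q)$ conditioned on this event.

\paragraph{From counts to samples.}
On the same event, the totals $\sum_iX_i$ and $\sum_iY_i$ are Poisson with means at least $n\lambda/2$. For large $m_0$, both exceed $n\lambda/4$ with probability at least $0.99$. In that case, listing the counted symbols in random order and keeping the first $\lfloor n\lambda/4\rfloor$ of each list produces independent samples from $p$ and $q$. So under each prior, the law of the samples is within $0.04$ of one fixed randomized function of the unconditioned counts. The two sample laws are therefore within $\sqrt\eta+0.08\le1/2$ of each other.\qed

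\subsection{The lower bounds in Theorems~\ref{th:id} and~\ref{th:eq}}\label{app:delta}

Let $F$ be $F_\id$ or $F_\eq$. We may assume that $n_0$ is an integer, large enough that $cF(n')\ge1$ for all $n'\ge n_0$.

\paragraph{The case $N<n_0$.}
Here $F(N)=O(1/\Delta^2)$. Take $q=(\gamma/4,\,1-\gamma/4)$ and $p=q+(\ve/2,-\ve/2)$, with $\ve\in\{\ve_1,\ve_2\}$. All these probabilities are at least $\gamma/4$, so the two choices of $p$ have KL divergence at most $C\Delta^2$. A tester using $m$ samples must satisfy $2\delta\ge\frac12e^{-Cm\Delta^2}$. Since $\delta\le1/5$, this gives $m=\Omega(\ell/\Delta^2)$.

\paragraph{The case $N\ge n_0$.}
Let $n'=\lfloor N\rfloor$. By Theorem~\ref{th:lb}, $(n',\ve_1,\ve_2)$ is $m'$-hard for an integer $m'\ge1$ with $m'=\Omega(F(N))$. Let $t\le\ell$ be a positive integer, so that $tn'\le n$. Place $t$ independent draws from the same prior on disjoint blocks of $[n]$, each with weight $1/t$. The distance between the resulting distributions is the average of the block distances, so the promise is kept. For identity testing, $q$ is still fixed.

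Suppose a tester takes at most $tm'/4$ samples from each distribution. The block labels of the samples are independent, uniform, and independent of the instance. Let $\mathcal E$ be the event that no block receives more than $m'$ samples from either distribution. We claim that $\Pr[\mathcal E]\ge c_1^{2t}$, where
\[
c_1=\inf_{j\in\mathbb Z,\ j\ge1}\Pr\big[j/4\le\poi(j/2)\le j\big]>0 .
\]
Indeed, consider the first $\poi(tm'/2)$ labels of an infinite label sequence. Their block counts are independent $\poi(m'/2)$ variables, so with probability at least $c_1^t$ they all lie in $[m'/4,m']$. In that case these labels include the first $\lfloor tm'/4\rfloor$, which therefore put at most $m'$ samples in each block. Applying this to both distributions proves the claim.

Given labels in $\mathcal E$, the blocks are independent, and in each block the laws of the data under the two priors share mass at least $1/2$. The two product laws thus share mass at least $2^{-t}$. It follows that the tester errs on some instance with probability at least $\frac12(c_1^2/2)^t\ge e^{-C_4t}$, for an absolute constant $C_4\ge1$.

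If $\ell\ge2C_4$, take $t=\lfloor\ell/(2C_4)\rfloor$. The error is then at least $e^{-\ell/2}>\delta$. Otherwise take $t=1$, for which hardness directly gives error at least $1/4>\delta$. In both cases $t=\Omega(\ell)$, so every tester needs more than $tm'/4=\Omega(\ell F(N))$ samples.\qed

\end{document}
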